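\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calE}{\mathcal E}
\newcommand{\EE}{{\bf E}}

\begin{document}

\title{A short proof that the ring of values of $E$-functions is not a field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal have shown, by Borel-Laplace summation, that the ring $\EE$ of values
of $E$-functions at algebraic points is not a field, is neither noetherian nor factorial,
and has $e+1$, $J_0(1)$ and certain values of ${}_1F_1$ among its non-units. We give a
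short proof of their theorem that uses no summation theory. For each of these numbers, an
embedding of a countable field into $\C$ and Taylor's formula produce a ring morphism
$\EE\to\C$ that sends it to $0$.
\end{abstract}

\section{Introduction}

The notion of $E$-function goes back to Siegel's 1929 memoir \cite{siegel}. Let
$\Qbar\subset\C$ be the field of algebraic numbers. We call
$f(x)=\sum_{n\geq 0} a_nx^n/n!\in\Qbar[[x]]$ an $E$-function when it is annihilated by a
non-zero operator in $\Qbar[x][d/dx]$ and, for some $C>0$ and every $n\geq0$:
\begin{itemize}
\item[$(i)$] $|\sigma(a_n)|\leq C^{n+1}$ for all $\sigma\in{\rm Gal}(\Qbar/\Q)$;
\item[$(ii)$] there is an integer $1\leq d_n\leq C^{n+1}$ such that
$d_na_0,\ldots,d_na_n$ are algebraic integers.
\end{itemize}
Such a series defines an entire function. The examples that concern us are $e^x$ and the
functions of Bessel and Kummer,
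$$
J_0(x)=\sum_{n=0}^\infty\frac{(-1)^n}{n!^2}\Big(\frac x2\Big)^{2n},
\qquad
{}_1F_1[a;b;x]=\sum_{n=0}^\infty\frac{a(a+1)\cdots(a+n-1)}{b(b+1)\cdots(b+n-1)}\,
\frac{x^n}{n!},
$$
where $a\in\Q$ and $b\in\Q\setminus\Z_{\leq0}$.

\bigskip

The values of $E$-functions at algebraic points form a subring $\EE$ of $\C$ (see
\cite{ateo}). Liouville numbers lie outside $\EE$ \cite{eliouville}, but this says nothing
about a number such as $1/(e+1)$. The conjecture that $\EE$ is not a field was settled only
recently, by Fischler and Rivoal \cite{FR}. Our purpose is to give a simpler proof of their
theorem, in the following form.

\begin{theo}\label{th1}
The ring $\EE$ is not a field, not noetherian, and not factorial. For every
$x_0\in\Qbar^\times$, none of the following elements of $\EE$ is a unit:
\begin{itemize}
\item[$\bullet$] $e^{x_0}+\alpha$, where $\alpha\in\Qbar^\times$;
\item[$\bullet$] $J_0(x_0)$;
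\item[$\bullet$] ${}_1F_1[a;b;x_0]$, where $a\in\Q\setminus\Z$,
$b\in\Q\setminus\Z_{\leq0}$ and $b-a\notin\Z$.
\end{itemize}
\end{theo}

Theorem 1.1 of \cite{FR} is the case where $x_0=\alpha=1$, $0<a<1$ and $0<b-a<1$. All
these non-units will come from one criterion.

\begin{theo}\label{th2}
Let $x_0\in\Qbar^\times$, and let $f$, $g$ be non-zero solutions of the same equation
\begin{equation}\label{eqordre2}
y''+py'+qy=0,\qquad p,q\in\Qbar(x).
\end{equation}
Assume that $f$ is an $E$-function, and that $g$ is holomorphic near $x_0$ with
$g(x_0)=0$. If each of $f'/f$ and $g'/g$ is transcendental over $\Qbar(x)$, then $f(x_0)$
is not a unit of $\EE$.
\end{theo}

The idea is easiest to see on $e+1$. If $1/(e+1)=F(1)$ for an $E$-function $F$, a theorem
of Beukers gives an $E$-function $H$ such that
$$
(e^x+1)F(x)=1+(x-1)H(x).
$$
Differential algebra cannot tell $e^x$ from $-e^{x-1}$. We may therefore substitute the
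latter for the former, provided that $F$ and $H$ are replaced with suitable solutions of
their minimal differential equations. By a theorem of Andr\'e these solutions are
holomorphic at $1$, where the identity now reads $0=1$.

\bigskip

The only earlier proof we know is that of \cite{FR}. It attaches an exponential polynomial
to each element of $\EE$, by $1$-summation of the asymptotic expansions of $E$-functions in
large sectors. Non-units are then detected by showing that two coefficients of this
polynomial are non-zero; for ${}_1F_1$, this is done by computing Borel-Laplace integrals.
We borrow two ideas from that paper: Beukers' theorem makes a morphism defined on
$E$-functions descend to their values, and the numbers $e^{1/2^n}-1$ generate an
increasing chain of ideals. The theorems of Andr\'e and Beukers, both used in \cite{FR},
are our only non-elementary tools. Summability, anti-Stokes directions and integral
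formulas are no longer needed.

The substitution above is carried out with the Taylor morphism at a generic point. This is
a classical device of differential algebra, familiar from Seidenberg's embedding theorem
\cite{seidenberg} (see also \cite{PPR}). It serves as an elementary replacement for the
differential Galois group, which Beukers \cite[\S 2]{beukers} and Andr\'e
\cite{andreasens} used to study relations between values of $E$-functions.
Theorem~\ref{th2} may be compared with a result of Harris and Sibuya \cite{HS} on
functions: if $f$ and $1/f$ both satisfy linear differential equations over $\C(x)$, then
$f'/f$ is algebraic.

\bigskip

As observed in \cite{FR}, the theorem remains true with Siegel's original definition, in
which the bounds $C^{n+1}$ are relaxed to $O_\varepsilon(n!^\varepsilon)$ for every
$\varepsilon>0$. Our proof covers this case without change, because the results recalled
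in \S\ref{secprop} are known in that setting \cite{andreasens,lepetit}.

\bigskip

We state the theorems of Andr\'e and Beukers in \S\ref{secprop}. In \S\ref{secmorph} we
construct morphisms $\EE\to\C$ and deduce Theorem~\ref{th2}. Its hypotheses are checked on
the examples in \S\ref{secexplicite}, and Theorem~\ref{th1} follows in \S\ref{secpreuve}.
We end with a question in \S\ref{secopen}.

\section{Properties of $E$-functions}\label{secprop}

Let $\calE$ be the set of $E$-functions. It is a classical fact that $\calE$ is a ring
containing $\Qbar[x]$, stable under $d/dx$ and under $F(x)\mapsto F(x_0x)$ for
$x_0\in\Qbar$. In particular, $F\mapsto F(1)$ is a ring morphism from $\calE$ onto $\EE$.
Being a ring of entire functions, $\calE$ is an integral domain. It is countable, because
$\Qbar[x][d/dx]$ is countable and each non-zero operator has a kernel in $\Qbar[[x]]$ of
finite dimension over $\Qbar$.

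The first result we need comes from \cite{andre}; we quote it as in
\cite[Theorem 2.1]{beukers}. Adamczewski and Faverjon \cite{AF} have recently given a
proof that avoids $G$-functions.

\begin{theo}[Andr\'e]\label{thandre}
Let $F$ be a non-zero $E$-function, and let $L\in\Qbar[x][d/dx]$ be a non-zero operator of
minimal order $m$ such that $LF=0$. Then at every point of $\C^\times$, the equation
$Ly=0$ has $m$ linearly independent holomorphic solutions.
\end{theo}

From now on we let $D=\{x\in\C,\ |x-1|<1\}$. Since $D$ is a simply connected subset of
$\C^\times$, the equation $Ly=0$ has $m$ linearly independent solutions holomorphic on the
whole of $D$.

The second result is \cite[Proposition 4.1]{beukers}.

\begin{theo}[Beukers]\label{thbeukers}
If $F\in\calE$ and $F(1)=0$, then $F=(x-1)H$ for some $H\in\calE$.
\end{theo}

\section{A family of ring morphisms}\label{secmorph}

In this section we turn morphisms $\calE\to\C$ into morphisms $\EE\to\C$, and then choose
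one that vanishes at the number considered in Theorem~\ref{th2}.

\begin{prop}\label{propfonda}
Let $\psi:\calE\to\C$ be a morphism of $\Qbar$-algebras such that $t=\psi(x)$ lies in $D$.
For $F\in\calE$, put
$$
F^\psi(x)=\sum_{n=0}^\infty\psi\big(F^{(n)}\big)\frac{(x-t)^n}{n!}.
$$
\begin{itemize}
\item[$(i)$] $F^\psi$ is the Taylor series at $t$ of a function holomorphic on $D$, again
denoted by $F^\psi$. Any operator in $\Qbar[x][d/dx]$ that annihilates $F$ also
annihilates $F^\psi$.
\item[$(ii)$] There is a ring morphism $\Psi:\EE\to\C$ such that $\Psi(F(1))=F^\psi(1)$
for all $F\in\calE$.
\end{itemize}
\end{prop}

\begin{proof}
$(i)$ By Leibniz's formula, $F\mapsto F^\psi$ is a morphism of $\Qbar$-algebras
$\calE\to\C[[x-t]]$. It commutes with $d/dx$, and it sends $x$ to $t+(x-t)=x$. Hence
$L(F^\psi)=(LF)^\psi$ for every $L\in\Qbar[x][d/dx]$, which gives the second assertion.
Now assume $F\neq0$, and take $L$ and $m$ as in Theorem~\ref{thandre}. The kernel of $L$
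in $\C[[x-t]]$ has dimension at most $m$, so it is spanned by the Taylor series of the $m$
independent solutions holomorphic on $D$. As $F^\psi$ lies in this kernel, the first
assertion follows.

$(ii)$ If $F(1)=0$, write $F=(x-1)H$ with $H\in\calE$, using Theorem~\ref{thbeukers}. Then
$F^\psi=(x-1)H^\psi$ near $t$, hence on $D$, and so $F^\psi(1)=0$. The ring morphism
$F\mapsto F^\psi(1)$ therefore factors through the surjection $\calE\to\EE$,
$F\mapsto F(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Replacing $x$ with $x_0x$, we may assume that $x_0=1$. Put $u=f'/f$ and $v=g'/g$, and let
$\Delta\subset D$ be an open disk centered at $1$ on which $g$ is holomorphic. For each of
the countably many non-zero $P\in\Qbar[X,Y]$, the meromorphic function $P(x,v(x))$ is not
identically zero, so it has at most countably many zeros in $\Delta$. Hence there is a
point $t\in\Delta$, with $g(t)\neq0$, such that the numbers $t$ and $v(t)$ are
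algebraically independent over $\Qbar$.

The functions $x$ and $u$ are algebraically independent over $\Qbar$ too. Thus there is a
field embedding $\psi:\Qbar(x,u)\to\C$ over $\Qbar$ with
$$
\psi(x)=t,\qquad \psi(u)=v(t).
$$
It extends to the fraction field of $\calE$, because this field is countable whereas $\C$
is algebraically closed and of uncountable transcendence degree. We apply
Proposition~\ref{propfonda} to the restriction of this extension to $\calE$.

Let $c=\psi(f)/g(t)$. Then
$$
f^\psi(t)=\psi(f)=cg(t),\qquad (f^\psi)'(t)=\psi(uf)=v(t)\psi(f)=cg'(t).
$$
Both $f^\psi$ and $cg$ satisfy Eq.~\eqref{eqordre2}, and the transcendental number $t$ is
not a pole of $p$ or $q$. Therefore $f^\psi=cg$ near $t$, hence on $\Delta$. We obtain
$\Psi(f(1))=cg(1)=0$. Since $\Psi(1)=1$, the number $f(1)$ is not a unit of $\EE$.
\end{proof}

\begin{Remark}
Neither transcendence hypothesis can be removed from Theorem~\ref{th2}. With $x_0=1$,
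consider the solutions $f=e^x$ and $g=e^x-e$ of $y''=y'$, or the solutions
$f=1+(x-1)e^x$ and $g=(x-1)e^x$ of $xy''=(x+1)y'$.
\end{Remark}

\section{Explicit non-units}\label{secexplicite}

We now fix $x_0\in\Qbar^\times$ and go through the three examples of Theorem~\ref{th1}.

\subsection{The value $e^{x_0}+\alpha$}\label{subsecexp}

Let $\alpha\in\Qbar^\times$. The functions $f(x)=e^x+\alpha$ and $g(x)=e^x-e^{x_0}$
satisfy $y''=y'$, and $g(x_0)=0$. Both have infinitely many zeros, so their logarithmic
derivatives have infinitely many poles and cannot be algebraic. By Theorem~\ref{th2},
$e^{x_0}+\alpha$ is not a unit of $\EE$.

\subsection{The value ${}_1F_1[a;b;x_0]$}\label{subseckummer}

The function ${}_1F_1[a;b;x]$ satisfies Kummer's equation
\begin{equation}\label{eqkummer}
xy''+(b-x)y'-ay=0.
\end{equation}
The next lemma is classical, and so is its proof by local analysis of a Riccati equation
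(compare \cite{kovacic}). We include it for completeness.

\begin{lem}\label{lemriccati}
Assume that $a\notin\Z$ and $b-a\notin\Z$. Then for every non-zero local solution $y$ of
Eq.~\eqref{eqkummer}, the function $w=y'/y$ is transcendental over $\C(x)$.
\end{lem}

\begin{proof}
The function $y$ continues holomorphically along every path in $\C^\times$. So $w$
continues meromorphically along these paths, with integer residues, and it satisfies
\begin{equation}\label{eqriccati}
w'+w^2-w+\frac{bw-a}{x}=0.
\end{equation}
Suppose that $w$ is algebraic, and let $\sum_r c_rx^{-r}$ be the Puiseux expansion at
infinity of one of its branches. No $r<0$ occurs, since nothing in Eq.~\eqref{eqriccati}
could then cancel the leading term of $w^2$. The constant term of Eq.~\eqref{eqriccati}
gives $c_0\in\{0,1\}$. If $r$ were the least non-integer with $c_r\neq0$, the coefficient
of $x^{-r}$ in Eq.~\eqref{eqriccati} would be $(2c_0-1)c_r\neq0$. Hence only integers $r$
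occur. The coefficient of $x^{-1}$ then gives $(2c_0-1)c_1=a-bc_0$, so that
$c_1\in\{-a,\,a-b\}$.

Our branch is thus unchanged by continuation along a large circle, which generates the
fundamental group of $\C^\times$. So $w$ is single-valued and, being algebraic, it is
rational. Its pole at $0$, if any, is simple, for otherwise $w^2$ would again dominate in
Eq.~\eqref{eqriccati}. Its residue $s$ at $0$ satisfies $-s+s^2+bs=0$, so that
$s\in\{0,\,1-b\}$.

Now $c_1-s$ is the sum of the residues of $w$ in $\C^\times$, hence an integer. But it is
one of the numbers $-a$, $b-a-1$, $a-b$, $a-1$, and none of these is an integer.
\end{proof}

Let $a$, $b$ be as in Theorem~\ref{th1}. Take $f(x)={}_1F_1[a;b;x]$, and let $g$ be the
solution of Eq.~\eqref{eqkummer} such that $g(x_0)=0$ and $g'(x_0)=1$. By
Lemma~\ref{lemriccati} the hypotheses of Theorem~\ref{th2} hold, so ${}_1F_1[a;b;x_0]$ is
not a unit of $\EE$.

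\subsection{The value $J_0(x_0)$}\label{subsecbessel}

Kummer's identity \cite[Eq. (10.16.5)]{DLMF} gives
$$
J_0(x_0)=e^{-ix_0}\,{}_1F_1[1/2;1;2ix_0].
$$
Both factors belong to $\EE$, and the second one is not a unit by \S\ref{subseckummer}.
Hence $J_0(x_0)$ is not a unit.

\section{Proof of Theorem~\ref{th1}}\label{secpreuve}

\begin{proof}[Proof of Theorem~\ref{th1}]
The numbers listed in the theorem are non-units by \S\ref{secexplicite}. One of them is
$e+1\neq0$, so $\EE$ is not a field.

Following \cite[\S 5]{FR}, consider the non-zero elements $\xi_n=e^{1/2^n}-1$ of $\EE$,
for $n\geq0$. The quotient $\xi_n/\xi_{n+1}=e^{1/2^{n+1}}+1$ lies in $\EE$ and is not a
unit, by \S\ref{subsecexp}. Hence
$$
\xi_0\EE\subsetneq\xi_1\EE\subsetneq\xi_2\EE\subsetneq\cdots,
$$
and $\EE$ is not noetherian. The same chain shows that $\xi_0$ has infinitely many
pairwise non-associate divisors, which is impossible in a factorial ring.
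\end{proof}

\section{An open question}\label{secopen}

It is conjectured that every unit of $\EE$ has the form $\alpha e^\beta$ with
$\alpha\in\Qbar^\times$ and $\beta\in\Qbar$ (see \cite[Conjecture 1.2]{FR} and the
references given there). We do not prove this here. For $\Qbar$-linear combinations of
exponentials of algebraic numbers it is \cite[Theorem 1.3]{FR}, which also follows from
Proposition~\ref{propfonda}.

Indeed, let $f(x)=\sum_{j=1}^k\alpha_je^{\beta_jx}$ with $k\geq2$,
$\alpha_j\in\Qbar^\times$ and pairwise distinct $\beta_j\in\Qbar$. By Hadamard's
factorization theorem, $f$ has a zero $z\in\C$. Let $\gamma_1,\ldots,\gamma_r$ be a
$\Z$-basis of the group generated by the $\beta_j$. The functions
$x,e^{\gamma_1x},\ldots,e^{\gamma_rx}$ are algebraically independent over $\C$. The
countability argument of \S\ref{secmorph} provides $t\in D$ such that $t$ and the $r$
numbers $e^{\gamma_\ell(t+z-1)}$ are algebraically independent over $\Qbar$, and then a
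morphism $\psi$ with $\psi(x)=t$ and $\psi(e^{\gamma_\ell x})=e^{\gamma_\ell(t+z-1)}$ for
all $\ell$. We get $\psi(f^{(n)})=f^{(n)}(t+z-1)$ for all $n$. Hence
$f^\psi(x)=f(x+z-1)$ and $\Psi(f(1))=f(z)=0$, so $f(1)$ is not a unit.

This suggests the following question, a positive answer to which would imply the
conjecture. If $\xi\in\EE$ is not of the form $\alpha e^\beta$ with
$\alpha,\beta\in\Qbar$, does one of the morphisms $\Psi$ of Proposition~\ref{propfonda}
vanish at $\xi$?

\bigskip

\noindent Keywords: $E$-functions, Units, Taylor morphism, Riccati equation

\bigskip

\noindent MSC 2020: 11J91, 12H05, 33C15

\end{document}
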